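\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\dr}{dr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Prim}{Prim}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\widetilde X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Decomposition rank via reversible extensions]{Decomposition rank of crossed products by automorphisms and endomorphisms of commutative $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

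\keywords{$C^*$-algebra, crossed product, endomorphism, reversible extension, decomposition rank, quasidiagonality}
\subjclass[2020]{46L05, 46L55, 37B20}

\begin{abstract}
Winter and Zacharias asked what has to be added to finite nuclear dimension in order to obtain finite decomposition rank. We answer this question for all crossed products $C^*(A,\alpha,J)$, where $\alpha$ is an extendible endomorphism of $A=C_0(X)$ and $X$ is a second countable space of finite dimension. The answer is new already for crossed products by homeomorphisms.

We show that the decomposition rank is finite if and only if the crossed product is strongly quasidiagonal, and that this happens exactly when the past and the future of every orbit have a common cluster point. The decomposition rank is then at most $7(\dim X+1)$. No freeness, minimality or recurrence is assumed. For aperiodic homeomorphisms of totally disconnected compact spaces the only possible values are $1$ and $\infty$.

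The proof passes to the natural reversible extension of the system. There it combines Berg's technique with a factorization of long words.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

Covering dimension has two standard noncommutative counterparts: the decomposition rank of Kirchberg and Winter \cite{KW}, and the nuclear dimension of Winter and Zacharias \cite{WZ}. Their definitions differ only in whether one completely positive map is required to be contractive. This requirement has strong consequences. A separable algebra of finite decomposition rank is strongly quasidiagonal \cite[Theorem 5.3]{KW}, while the Toeplitz algebra and the Cuntz algebras have finite nuclear dimension. The problem of finding conditions under which finite nuclear dimension implies finite decomposition rank was raised in \cite[Section 9]{WZ}. For simple unital algebras it is solved in terms of quasidiagonality of traces, see \cite{CETWW}, \cite{TWW}. For non-simple algebras the natural question is whether the necessary condition of Kirchberg and Winter is also sufficient.

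Crossed products by a single homeomorphism $T$ of a finite-dimensional compact metric space form a basic test case. Hirshberg and Wu \cite{HW} proved that their nuclear dimension is always finite, see also \cite{Geffen} for partial homeomorphisms. Hadwin \cite{Hadwin}, extending Smucker's work on weighted shifts \cite{Smucker}, showed that they are strongly quasidiagonal precisely when
\begin{equation}\label{return condition}
L_-(x)\cap L_+(x)\neq\emptyset\qquad\textrm{for every point }x.
\end{equation}
Here $L_-(x)$ and $L_+(x)$ are the sets of cluster points of $(T^{-n}x)_{n\geq0}$ and $(T^nx)_{n\geq0}$. As far as we know, finiteness of the decomposition rank has been established only in special situations. These include periodic maps \cite{Winter}, \cite{HW}, minimal maps \cite{TW}, \cite{TWW}, \cite{CETWW}, zero-dimensional systems that are minimal or fibrewise essentially minimal \cite{Putnam}, \cite{Herstedt}, and actions coming from virtually nilpotent groups \cite{EGM}. In the first three cases each orbit closure contains only one minimal set, and the last one relies on the group structure.

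\medskip

In the present paper we prove that \eqref{return condition} always suffices (Theorem \ref{reversible theorem}). We do it for the larger class of crossed products $C^*(A,\alpha,J)$ by endomorphisms of $A=C_0(X)$, introduced in \cite{KL}, \cite{Kwa}. If $\dim X<\infty$, the outcome (Theorem \ref{main theorem}) is the following dichotomy: either
\begin{itemize}
\item[1)] the decomposition rank of $C^*(A,\alpha,J)$ is at most $7(\dim X+1)$, or
\item[2)] the stabilization of some quotient of $C^*(A,\alpha,J)$ contains an infinite projection.
\end{itemize}
One can read off from the orbits in $X$ which alternative holds. This settles the question of Winter and Zacharias for these algebras. We make no claim about arbitrary $C^*$-algebras.

The overall strategy is taken from Kwa\'sniewski \cite{Kwa}, who used it to study ideals. One replaces $(A,\alpha)$ and $J$ by their natural reversible extension, solves the problem there, and expresses the answer in terms of the initial system. For us the point is that the extension does not raise the dimension, and that its orbit representations act on $\ell^2(\Z)$ by weighted shifts.

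The main difficulty appears in the reversible case. Estimates of nuclear dimension cut an orbit into overlapping segments by means of slowly varying functions. To get a contractive approximation one has to close these segments into cycles. Berg's technique \cite{Berg} does so whenever the two ends of a segment are close in the space. If the orbit returns to one small set with bounded gaps, all cuts can be made there. However, \eqref{return condition} allows an orbit closure to contain many minimal sets, and then no small set is visited with bounded gaps.

We therefore let the set used for cutting change along the orbit. The change is spread over a stretch in which the old and the new set are visited alternately many times, and this costs only a small error in the partition of unity. We call the resulting structure a \emph{relay}. The key fact (Proposition \ref{relays exist}) is that \eqref{return condition} by itself produces relays along all orbits, with steps of uniformly bounded length. Its proof uses a factorization of words familiar from the theory of $\mathcal J$-trivial semigroups \cite{Almeida}. The treatment of short periodic orbits follows \cite{HW} and \cite[Proposition 2.9]{WZ}. The towers are obtained as in \cite{KR}, cf. also \cite{Szabo}.

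The paper is organized as follows. In Section \ref{extension section} we realize $C^*(A,\alpha,J)$ as a corner in a crossed product by a homeomorphism, and we translate condition \eqref{return condition}. Section \ref{relay section} deals with one orbit at a time. There we construct relays and turn them into contractive approximations of orbit representations. In Section \ref{rank section} we assemble these approximations, prove the main results and discuss examples.

\subsection{Preliminaries and notation}

We write c.p.c.\ for `completely positive and contractive'. A completely positive map has \emph{order zero} if it preserves orthogonality of positive elements. Compositions of such maps have order zero. So do direct sums of such maps with mutually orthogonal ranges.

A $C^*$-algebra $\CC$ has \emph{decomposition rank} at most $n$, written $\dr\CC\leq n$, if the identity on $\CC$ is a point-norm limit of compositions of c.p.c.\ maps
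$$
\CC\stackrel{\psi}{\longrightarrow}F^{(0)}\oplus\dots\oplus F^{(n)}\stackrel{\phi}{\longrightarrow}\CC,
$$
where each $F^{(i)}$ is finite-dimensional and $\phi$ has order zero on each $F^{(i)}$. We refer to the summands $F^{(i)}$ as \emph{colours}. One gets the nuclear dimension by asking only the restrictions $\phi|_{F^{(i)}}$ to be contractive. An algebra is \emph{strongly quasidiagonal} if all its representations are quasidiagonal. We will use the following facts about separable algebras.
\begin{itemize}
\item[(D1)] Decomposition rank does not increase when passing to hereditary subalgebras. Algebras of finite decomposition rank are strongly quasidiagonal. Algebras of decomposition rank zero are AF. See \cite{KW}.
\item[(D2)] If $\CC$ is subhomogeneous, then $\dr\CC=\max_k\dim\Prim_k\CC$, where $\Prim_k\CC$ is the space of kernels of $k$-dimensional irreducible representations \cite{Winter}.
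\item[(D3)] A c.p.c.\ order zero map from a finite-dimensional algebra into a quotient lifts to a c.p.c.\ order zero map \cite{Loring}, \cite{WZ0}. We apply this also to the quotient $\ell^\infty(\CC)/c_0(\CC)$. It shows that a sequence of c.p.c.\ maps $F\to\CC$ which asymptotically has order zero is asymptotically equal to a sequence of c.p.c.\ order zero maps.
\end{itemize}

Dimension means covering dimension, and we use its standard properties for separable metrizable spaces \cite{Engelking}. Intervals are subsets of $\Z$.

Let $T$ be a homeomorphism of a compact metric space $\Omega$. We denote by $u\in C(\Omega)\rtimes\Z$ the canonical unitary, so that $ufu^*=f\circ T^{-1}$. For $x\in\Omega$ the \emph{orbit representation} $\pi_x$ on $\ell^2(\Z)$ is given by
$$
\pi_x(f)\delta_n=f(T^nx)\delta_n,\qquad \pi_x(u)\delta_n=\delta_{n+1}.
$$
Bounded functions on $\Z$ are treated as diagonal operators. For $S\subseteq\Z$ we view $\B(\ell^2(S))$ as a corner in $\B(\ell^2(\Z))$, with matrix units $e_{n,n'}$.

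\section{Reversible extensions and returning systems}\label{extension section}

We fix a second countable locally compact Hausdorff space $X$ and put $A=C_0(X)$. An extendible endomorphism $\alpha$ of $A$ is the same thing as a proper continuous map $\varphi:\Delta\to X$ defined on a clopen set $\Delta\subseteq X$. Let $X^+=X\cup\{\infty\}$ be the one-point compactification, with $\infty$ isolated when $X$ is compact. Sending $X^+\setminus\Delta$ to $\infty$, we extend $\varphi$ to a continuous map $\varphi^+:X^+\to X^+$. Then $\alpha(a)=a\circ\varphi^+$.

We also fix an ideal $J\subseteq(\ker\alpha)^\bot$. Thus $J=C_0(X\setminus Y)$, where $Y$ is closed and $Y\cup\varphi(\Delta)=X$. The crossed product $C^*(A,\alpha,J)$ is generated by $A\cup AU$, where $U$ is a multiplier, and it is universal for the relations
$$
UaU^*=\alpha(a),\quad a\in A,\qquad\qquad U^*Ua=a,\quad a\in J,
$$
see \cite[Definition 4.8]{Kwa}. If $\varphi$ is a homeomorphism of $X$ and $J=A$, this is $C_0(X)\rtimes\Z$.

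\subsection{The space of paths}

It is convenient to let the orbits in the reversible extension run through all of $\Z$.

\begin{defn}
A \emph{path} is a sequence $x=(x_n)_{n\in\Z}$ in $X^+$ such that for every $n$
\begin{itemize}
\item[i)] if $x_n\in X$, then $x_{n+1}=\varphi^+(x_n)$,
\item[ii)] if $x_n=\infty$ and $x_{n+1}\in X$, then $x_{n+1}\in Y$ and $x_j=\infty$ for all $j\leq n$.
\end{itemize}
We denote by $\Omega\subseteq(X^+)^\Z$ the space of paths, by $o$ the constant path $\infty$, and by $T$ the shift $(Tx)_n=x_{n+1}$.
\end{defn}

Note that for a path $x$ the set $\{n:x_n\in X\}$ is an interval. Moreover, the equality $x_{n+1}=\varphi^+(x_n)$ fails for at most one $n$.

\begin{lem}\label{path space}
The space $\Omega$ is compact and metrizable, and $\dim\Omega\leq\dim X$. The set $\X:=\{x\in\Omega:x_0\in X\}$ is clopen in $\Omega\setminus\{o\}$.
\end{lem}

\begin{proof}
Let $x$ be a limit of paths $x^k$. Condition i) holds for $x$ because $X$ is open in $X^+$. Suppose that $x_n=\infty$ and $x_{n+1}\in X$. By continuity of $\varphi^+$ we can have $x^k_n\in X$ only for finitely many $k$. So ii) applies to $x^k$ for large $k$, and its conclusion passes to the limit. Hence $\Omega$ is closed.

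The projection of $\Omega$ to the coordinates in $[-N,N]$ is covered by the images of finitely many embeddings of $X^+$, namely
$$
y\longmapsto(\infty,\dots,\infty,y,\varphi^+(y),(\varphi^+)^2(y),\dots).
$$
So it has dimension at most $\dim X$. The same bound holds for the inverse limit $\Omega$ of these projections.

Clearly $\X$ is open. Let $x^k\in\X$ converge to $x$, and suppose that $x_n\in X$ for some $n$. If $n\geq0$, then $x_n=(\varphi^+)^n(x_0)$, and so $x_0\in X$. If $n<0$, then for large $k$ the point $x^k_n$ lies in the domain of $\varphi^{-n}$. This domain is closed in $X$, and so again $x_0\in X$.
\end{proof}

\begin{prop}\label{corner}
The algebra $C^*(A,\alpha,J)$ is isomorphic to the full corner $p\big(C_0(\Omega\setminus\{o\})\rtimes\Z\big)p$, where $p$ is the indicator function of $\X$.
\end{prop}

\begin{proof}
Let $(B,\beta)$ be the natural reversible $J$-extension of $(A,\alpha)$. By \cite[Proposition 4.9]{Kwa} we have $C^*(A,\alpha,J)\cong C^*(B,\beta)$. By \cite[Proposition 4.29]{Kwa} the spectrum of $B$ consists of the backward orbits of $\varphi$ that are either infinite or stop at a point of $Y$. The map $x\mapsto(x_0,x_{-1},\dots)$ identifies $\X$ with this spectrum. It is a homeomorphism, since the remaining coordinates depend continuously on $x_0$, and the sets $\{x\in\X:x_{-n}=\infty\}$ are clopen by Lemma \ref{path space}. Under this identification $B=C_0(\X)$ and $\beta(b)=p\cdot(b\circ T)$.

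Put $U:=pu^*p$. Then $UbU^*=\beta(b)$ for $b\in B$. Also $U^*U$ is the indicator function of $\X\cap T\X$, which is the support of $(\ker\beta)^\bot$. So we have a faithful covariant representation of $(B,\beta)$. It carries a gauge action, coming from the dual action, and hence it integrates to an injective homomorphism by \cite[Proposition 4.12]{Kwa}.

Each orbit stays in $\X$ during an interval of times. Therefore $U^n=pu^{-n}p$ for $n\geq1$, and the range of the homomorphism is the whole corner. The corner is full because every orbit other than $\{o\}$ meets $\X$.
\end{proof}

\subsection{Returning systems}

\begin{defn}
A homeomorphism of a compact metric space is \emph{returning} if it satisfies \eqref{return condition}. We say that $(X,\varphi,Y)$ is \emph{returning} if for every path $x$ the sequences $(x_n)_{n\geq0}$ and $(x_{-n})_{n\geq0}$ have a common cluster point in $X^+$.
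\end{defn}

\begin{lem}\label{translation}
The triple $(X,\varphi,Y)$ is returning if and only if the shift $T$ on $\Omega$ is returning.
\end{lem}

\begin{proof}
If $y\in L_-(x)\cap L_+(x)$, then $y_0$ is a common cluster point of the two sequences. Conversely, let $z$ be a common cluster point, and choose $y^\pm\in L_\pm(x)$ with $y^\pm_0=z$. The equality $x_{n+1}=\varphi^+(x_n)$ has at most one exception, so it holds for $y^\pm$ without exceptions. Thus $y_n^+=y_n^-$ for all $n\geq0$, and consequently $L_+(y^+)=L_+(y^-)$. This non-empty set is contained in both of the closed invariant sets $L_\pm(x)$.
\end{proof}

The next lemma is the well-known obstruction, cf. \cite{Hadwin}.

\begin{lem}\label{obstruction}
If $T$ is not returning, then some quotient of $C_0(\Omega\setminus\{o\})\rtimes\Z$ contains an infinite projection.
\end{lem}

\begin{proof}
Suppose that $L_-(x)\cap L_+(x)=\emptyset$. If the orbit of $x$ met one of these sets, that set would contain the other one. So the orbit meets neither, and in particular it is infinite. Hence its closure $Z$ is the disjoint union of the compact sets
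$$
C_+=\{T^nx:n\geq0\}\cup L_+(x),\qquad C_-=\{T^nx:n<0\}\cup L_-(x).
$$
We have $TC_+\subsetneq C_+$ and $T^{-1}C_-\subsetneq C_-$. One of the sets $C_\pm$ does not contain $o$. Its indicator function is an infinite projection in $C_0(Z\setminus\{o\})\rtimes\Z$.
\end{proof}

\section{Relays along orbits}\label{relay section}

In this section $T$ is an arbitrary returning homeomorphism of a compact metric space $\Omega$, and $\CC:=C(\Omega)\rtimes\Z$. No assumption on the dimension is needed here.

\subsection{Long words}

The \emph{content} of a word is the set of letters that occur in it. The following lemma is a sequential form of the factorization used in \cite{Almeida}.

\begin{lem}\label{words}
Let $(v_k)$ be a sequence of words over a finite alphabet. After passing to a subsequence, there are $s\geq0$, words $u_0,\dots,u_s$ and non-empty sets of letters $C_1,\dots,C_s$, all independent of $k$, such that
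$$
v_k=u_0\,z_{1,k}\,u_1\,z_{2,k}\cdots z_{s,k}\,u_s.
$$
Here each $z_{l,k}$ is a concatenation of words with content $C_l$, and the number of these words tends to infinity with $k$.
\end{lem}

\begin{proof}
We may assume that all $v_k$ have the same content $C$, and we use induction on $|C|$. The case $C=\emptyset$ is trivial. Otherwise, cut off from $v_k$ the shortest prefix with content $C$, and repeat this as long as possible. We get
$$
v_k=(y_1c_1)(y_2c_2)\cdots(y_nc_n)\,y_{n+1}.
$$
Here $c_1,\dots,c_n$ are letters, each $y_jc_j$ has content $C$, and each $y_j$ has strictly smaller content.

If $n$ is unbounded as a function of $k$, pass to a subsequence along which it tends to infinity. Then attach $y_{n+1}$ to the last bracket and take $s=1$. If $n$ is bounded, we may assume that $n$ and $c_1,\dots,c_n$ do not depend on $k$. Then we apply the inductive hypothesis to $y_1,\dots,y_{n+1}$ in turn.
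\end{proof}

\subsection{Existence of relays}

Fix a partition of $\Omega$ into non-empty sets $E_w$, indexed by a finite alphabet $\W$. We write $w\sim w'$ if the closures of $E_w$ and $E_{w'}$ intersect. In particular, $w\sim w$. Given $x\in\Omega$, we say that the letter $w$ \emph{occurs at} $n\in\Z$ if $T^nx\in E_w$. In this way every finite interval carries a word.

\begin{defn}
Let $x\in\Omega$ and $m\geq1$. A finite interval is an \emph{$m$-exchange from $w$ to $w'$} if it splits into $m$ consecutive intervals, called \emph{blocks}, such that both $w$ and $w'$ occur in every block.

An \emph{$m$-relay} is a sequence of intervals $I_j$, each lying strictly to the left of the next one, together with letters $w_j^\pm$, such that
$$
I_j\textrm{ is an $m$-exchange from }w_j^-\textrm{ to }w_j^+,\qquad\textrm{and}\qquad w_j^+\sim w_{j+1}^-.
$$
A finite relay $I_1,\dots,I_s$, $s\geq1$, is said to lead \emph{from $w_1^-$ to $w_s^+$}.
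\end{defn}

\begin{lem}\label{finite relays}
For every $m$ there is $M$ with the following property. Let $x\in\Omega$, and let $V$ be a finite interval immediately followed by a finite interval $V'$. Suppose that $w$ occurs at least $M$ times in $V$ and $w'$ occurs at least $M$ times in $V'$. Then $V\cup V'$ contains an $m$-relay from $w$ to $w'$.
\end{lem}

\begin{proof}
Suppose not. Then there are letters $w,w'$ and counterexamples $(x_k,V_k,V_k')$ in which the numbers of occurrences of $w$ in $V_k$ and of $w'$ in $V_k'$ tend to infinity. Apply Lemma \ref{words} to the words carried by $V_k$, and then to those carried by $V_k'$. Concatenating the results, we get a factorization $u_0z_{1,k}u_1\cdots z_{s,k}u_s$ of the word carried by $V_k\cup V_k'$. The words $u_l$ do not depend on $k$. Hence $w\in C_i$ for a factor $z_{i,k}$ lying in $V_k$, and $w'\in C_{i'}$ for a factor $z_{i',k}$ lying in $V'_k$. In particular, $i<i'$.

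We claim that for each $1\leq l<s$ there are $w_l^+\in C_l$ and $w_{l+1}^-\in C_{l+1}$ with $w_l^+\sim w_{l+1}^-$. Let $n_k$ be the first position after $z_{l,k}$, and let $y$ be a cluster point of the sequence $T^{n_k}x_k$. The lengths of $z_{l,k}$ and $z_{l+1,k}$ tend to infinity. Therefore
$$
T^{-n}y\in\bigcup_{c\in C_l}\overline{E_c}\quad\textrm{for }n\geq1,\qquad\quad T^ny\in\bigcup_{c\in C_{l+1}}\overline{E_c}\quad\textrm{for }n\geq|u_l|.
$$
So $L_-(y)$ is contained in the first union and $L_+(y)$ in the second. As $T$ is returning, the two unions intersect. This proves the claim.

Now redefine $w_i^-:=w$ and $w_{i'}^+:=w'$. For large $k$ the interval occupied by $z_{l,k}$ is an $m$-exchange between any two letters of $C_l$. Thus the intervals occupied by $z_{i,k},\dots,z_{i',k}$ form an $m$-relay from $w$ to $w'$, which is a contradiction.
\end{proof}

\begin{prop}\label{relays exist}
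For every $m$ there is $R_0$ such that every $x\in\Omega$ admits an $m$-relay $(I_j)_{j\in\Z}$ in which each union $I_j\cup I_{j+1}$ is contained in an interval of length $R_0$.
\end{prop}

\begin{proof}
Let $M$ be as in Lemma \ref{finite relays}. Divide $\Z$ into consecutive \emph{windows} $V_i$, $i\in\Z$, of length $2M|\W|$. Some letter $c_i$ occurs at least $2M$ times in $V_i$. Split $V_i$ into a left part $V_i^-$ and a right part $V_i^+$, each containing at least $M$ of these occurrences. By Lemma \ref{finite relays}, the interval $V_i^+\cup V_{i+1}^-$ contains an $m$-relay from $c_i$ to $c_{i+1}$. Since $\sim$ is reflexive, these finite relays join into one two-sided relay. Any two consecutive exchanges lie within three consecutive windows, so we may take $R_0=6M|\W|$.
\end{proof}

\subsection{Approximation of orbit representations}

From now on we fix $0<\eps<1$, an integer $L\geq1$, and a finite set of contractions $\F\subseteq C(\Omega)$ with $1\in\F$. We put
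$$
\G:=\{fu^l:f\in\F,\ |l|\leq L\}.
$$
We also fix an integer $K\geq L$ with $\pi L/(2K)\leq\eps$. Two points $y,y'\in\Omega$ will be called \emph{close} if $|f(T^iy)-f(T^iy')|\leq\eps$ for all $f\in\F$ and $0\leq i<K$.

The first step is Berg's technique \cite{Berg}, which closes an orbit segment into a cycle.

\begin{lem}\label{Berg lemma}
Let $x\in\Omega$ and $a+3K\leq b$, and suppose that $T^ax$ and $T^bx$ are close. Put $N:=[a-K,a+2K)\cup[b-K,b+2K)$. There is a projection $p$ on $\ell^2(\Z)$ such that
\begin{itemize}
\item[i)] $1_{[a+K,b)}\leq p\leq1_{[a,b+K)}$, and $p-1_{[a,b)}$ is a contraction in $\B(\ell^2(N))$,
\item[ii)] for every $c\in\G$ the commutator $[p,\pi_x(c)]$ belongs to $\B(\ell^2(N))$ and has norm at most $2\eps$.
\end{itemize}
\end{lem}

\begin{proof}
Let $p$ be the projection onto the span of the orthonormal vectors $\eta_n$, $a\leq n<b$, where
$$
\eta_{a+i}:=\sin\Big(\frac{\pi i}{2K}\Big)\delta_{a+i}+\cos\Big(\frac{\pi i}{2K}\Big)\delta_{b+i}\quad\textrm{for }0\leq i<K,
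$$
and $\eta_n:=\delta_n$ for $a+K\leq n<b$. Then $p-1_{[a,b)}$ is supported on $[a,a+K)\cup[b,b+K)$, and i) is clear. The operator $\pi_x(c)$ moves basis vectors by at most $L\leq K$ places. So its commutators with $1_{[a,b)}$ and with $p-1_{[a,b)}$ belong to $\B(\ell^2(N))$.

Let $u_0$ be the cyclic shift of the vectors $\eta_n$. We have $\pi_x(u)\eta_{b-1}=\delta_b=\eta_a$. The vectors $(\pi_x(u)-u_0)\eta_n$ are mutually orthogonal and have norm at most $\pi/(2K)$. Hence $\|(\pi_x(u)-u_0)p\|\leq\pi/(2K)$. Since $u_0$ is a unitary on the range of $p$, the same bound holds for $(\pi_x(u)^*-u_0^*)p$. Thus $\|[p,\pi_x(u)]\|\leq\pi/(2K)$.

The projection $p$ is block diagonal with respect to the planes spanned by $\delta_{a+i},\delta_{b+i}$ and the remaining coordinate lines. For $f\in\F$ the operator $\pi_x(f)$ is within $\eps/2$ of a scalar on each of these planes. Thus $\|[p,\pi_x(f)]\|\leq\eps$. The two estimates give ii).
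\end{proof}

In the next statement it is essential that the maps $\psi_j$ are unital. All the tapering is done by the order zero maps.

\begin{prop}\label{orbit approximation}
There is $R$ such that for every $x\in\Omega$ we can find, for $j\in\Z$, intervals $S_j$, functions $t_j:\Z\to[0,1]$, finite-dimensional algebras $F_j$, unital completely positive maps $\psi_j:\CC\to F_j$ and c.p.c.\ order zero maps $\chi_j:F_j\to\B(\ell^2(S_j))$ with the following properties:
\begin{itemize}
\item[i)] $|S_j|\leq R$, and the intervals $S_j$ with indices of the same parity are pairwise disjoint,
\item[ii)] $\supp t_j+[-L,L]\subseteq S_j$, and $|\sum_jt_j(n)-1|\leq\eps$ for all $n\in\Z$,
\item[iii)] $\|\chi_j(\psi_j(c))-t_j\pi_x(c)\|\leq5\eps$ for all $c\in\G$.
\end{itemize}
\end{prop}

\begin{proof}
Choose the partition $\{E_w\}$ so fine that $y\in E_w$ and $y'\in E_{w'}$ are close whenever $w\sim w'$. Fix an integer $m\geq1/\eps$. Let $(I_j)_{j\in\Z}$ be a $(3K+1)m$-relay for $x$, as in Proposition \ref{relays exist}. In each exchange retain only every $(3K+1)$-th block. This leaves $m$ blocks in each exchange, and any two retained blocks are more than $3K$ apart.

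For $k=1,\dots,m$ we choose two positions. Let $a_{j,k}$ be the first occurrence of $w_j^+$ in the $k$-th retained block of $I_j$, counted from the left. Let $b_{j,k}$ be the first occurrence of $w_{j+1}^-$ in the $k$-th retained block of $I_{j+1}$, counted from the right. Then
$$
a_{j,1}<\dots<a_{j,m}<b_{j,m}<\dots<b_{j,1},
$$
all gaps exceed $3K$, and the points $T^{a_{j,k}}x$ and $T^{b_{j,k}}x$ are close. Put
$$
t_j:=\frac1m\sum_{k=1}^m1_{[a_{j,k},b_{j,k})},\qquad S_j:=[a_{j,1}-K,\,b_{j,1}+2K).
$$
Since $a_{j+2,1}-b_{j,1}>3K$, item i) holds with $R:=R_0+3K$. The first part of ii) is clear. Outside the exchanges we have $\sum_jt_j=1$. For $n\in I_j$ the sum equals
$$
t_{j-1}(n)+t_j(n)=1+\frac1m\Big(\#\{k:a_{j,k}\leq n\}-\#\{k:b_{j-1,k}\leq n\}\Big).
$$
Each retained block of $I_j$ contains exactly one point $a_{j,k}$ and exactly one point $b_{j-1,k}$. So the two counts differ by at most one, and ii) follows.

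Now fix $j$. Let $p_k$ and $N_k$ be the projection and the set that Lemma \ref{Berg lemma} gives for $a_{j,k}$ and $b_{j,k}$. The sets $N_k$ are pairwise disjoint, and $1_{S_j}\geq p_1\geq\dots\geq p_m$. Put $p_{m+1}:=0$ and $q_k:=p_k-p_{k+1}$. We define
$$
F_j:=\bigoplus_{k=1}^mq_k\B(\ell^2(S_j))q_k,\qquad\psi_j(c):=\big(q_k\pi_x(c)q_k\big)_{k},\qquad\chi_j\big((y_k)_k\big):=\sum_{k=1}^m\frac km\,y_k.
$$
Then $\psi_j$ is unital and completely positive, and $\chi_j$ is a c.p.c.\ order zero map. We have $\chi_j(1)=\frac1m\sum_kp_k$. As the sets $N_k$ are disjoint, $\|\chi_j(1)-t_j\|\leq1/m\leq\eps$.

For $c\in\G$ we have
$$
\chi_j(1)\pi_x(c)-\chi_j(\psi_j(c))=\sum_k\frac km\,q_k[p_k,\pi_x(c)]-\sum_k\frac km\,q_k[p_{k+1},\pi_x(c)].
$$
In each of the two sums the terms have orthogonal ranges, thanks to the projections $q_k$. They also have orthogonal initial spaces, thanks to the sets $N_k$. So each sum has norm at most $2\eps$, and iii) follows.
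\end{proof}

\section{Decomposition rank of crossed products}\label{rank section}

We now transfer the approximations of Proposition \ref{orbit approximation} from single orbits to the crossed product. Until subsection \ref{main subsection}, $T$ is a homeomorphism of a compact metric space $\Omega$ and $\CC=C(\Omega)\rtimes\Z$.

\subsection{Towers and short periods}

Neither of the next two lemmas requires $T$ to be returning. The first one is a variant of known constructions \cite{KR}, \cite{Szabo}. We include a proof because we need the bases of the towers to split into small pieces.

\begin{lem}\label{markers}
Let $N\geq1$ and $\gamma>0$. Let $Z\subseteq\Omega$ be a compact set with $\dim Z\leq d$ that contains no periodic points of period at most $N$. Then there are open sets $U_0,\dots,U_d\subseteq\Omega$ such that
\begin{itemize}
\item[i)] each $U_i$ is a finite disjoint union of open sets of diameter less than $\gamma$,
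\item[ii)] $U_i\cap T^nU_i=\emptyset$ for $0<|n|\leq N$,
\item[iii)] the sets $T^nU_i$, $0\leq i\leq d$, $|n|\leq N$, cover $Z$.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on $d$, starting with the trivial case $d=-1$. The set $Z_\infty:=\bigcup_{n\in\Z}T^nZ$ has dimension at most $d$ by the countable sum theorem. Hence every point of $\Omega$ has arbitrarily small open neighbourhoods $V$ with $\dim(\partial V\cap Z_\infty)\leq d-1$. Cover $Z$ by finitely many such sets $V_1,\dots,V_s$, of diameter less than $\gamma$, with $V_k\cap T^nV_k=\emptyset$ for $0<|n|\leq N$. Define recursively
$$
O_k:=V_k\setminus\bigcup_{j<k}\,\bigcup_{|n|\leq N}T^n\overline{O_j}.
$$
Then $U_d:=\bigcup_kO_k$ satisfies i) and ii).

The sets $T^n\overline{O_k}$, $|n|\leq N$, cover $Z$. So the compact set $Z':=Z\setminus\bigcup_{|n|\leq N}T^nU_d$ is covered by finitely many translates of the boundaries $\partial O_k$. By induction on $k$, each $\partial O_k$ is covered by finitely many translates of the sets $\partial V_j$. Since $Z_\infty$ is invariant, we get $\dim Z'\leq d-1$. The inductive hypothesis applied to $Z'$ gives $U_0,\dots,U_{d-1}$.
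\end{proof}

\begin{lem}\label{periodic part}
Suppose that $\dim\Omega\leq d$, and let $P$ be the set of periodic points of period at most $N$. For every $\gamma>0$ there is a continuous function $g:\Omega\to[0,1]$ with $\supp g\cap P=\emptyset$ and $\|g\circ T-g\|\leq\gamma$, together with maps
$$
\CC\stackrel{\psi_P}{\longrightarrow}F^{(0)}\oplus\dots\oplus F^{(d+1)}\stackrel{\phi_P}{\longrightarrow}\CC.
$$
Here the algebras $F^{(i)}$ are finite-dimensional, $\psi_P$ is c.p.c., $\phi_P$ is a c.p.c.\ order zero map on each $F^{(i)}$, and
$$
\phi_P(1)\leq1-g+\eps,\qquad\quad\|\phi_P(\psi_P(c))-(1-g)c\|\leq\eps\quad\textrm{for }c\in\G.
$$
\end{lem}

\begin{proof}
If $P$ is empty, take $g=1$ and zero maps. Otherwise $P$ is closed and invariant, and we have the quotient map $q:\CC\to C(P)\rtimes\Z$. This quotient is subhomogeneous. Its space of $k$-dimensional irreducible representations is $(P_k/\Z)\times\mathbb T$, where $P_k\subseteq P$ consists of the points of least period $k$. The space $P_k/\Z$ is locally homeomorphic to $P_k$. Hence the quotient has decomposition rank at most $d+1$ by (D2), cf. \cite[Section 2]{HW}.

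Choose c.p.c.\ maps $\psi,\phi$ with $d+2$ colours that approximate $q(\G)$ to within less than $\eps$. Put $\psi_P:=\psi\circ q$. By (D3) we lift $\phi$, colour by colour, to a map $\widetilde\phi$ into $\CC$ that is c.p.c.\ and has order zero on each colour.

Let $D_k$ be the set of points at distance at least $1/k$ from $P$. Choose a continuous function $h_k:\Omega\to[0,1]$ that vanishes near $P$ and equals $1$ on $\bigcup_{n=1}^kT^nD_k$. Put $g_k:=\frac1k\sum_{n=1}^kh_k\circ T^n$. Then $g_k$ vanishes near $P$, equals $1$ on $D_k$, and satisfies $\|g_k\circ T-g_k\|\leq1/k$. So $(g_k)$ is an approximate unit for $\ker q$ that is quasicentral in $\CC$.

It follows that the maps $(1-g_k)^{1/2}\widetilde\phi(\cdot)(1-g_k)^{1/2}$ asymptotically have order zero on each colour. By (D3) they are asymptotically equal to maps $\phi_k$ that are c.p.c.\ and have order zero on each colour. For $c\in\G$ we get
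$$
\lim_k\|\phi_k(\psi_P(c))-(1-g_k)c\|=\|\phi(\psi(q(c)))-q(c)\|<\eps.
$$
As $\phi(1)\leq1$, we have $\widetilde\phi(1)\leq1+y$ for some positive $y\in\ker q$. Hence $\phi_k(1)\leq1-g_k+\eps$ for large $k$. We take $g:=g_k$ and $\phi_P:=\phi_k$ with $k$ large enough.
\end{proof}

\subsection{Reversible systems}

\begin{thm}\label{reversible theorem}
Let $T$ be a returning homeomorphism of a compact metric space $\Omega$ with $\dim\Omega\leq d$. Then
$$
\dr\big(C(\Omega)\rtimes\Z\big)\leq7(d+1).
$$
\end{thm}

\begin{proof}
The elements $fu^l$ span a dense subspace of $\CC$. So it suffices to approximate a set $\G$ as above, with an error bounded by $\eps$ times a constant depending only on $d$.

Let $R$ be as in Proposition \ref{orbit approximation}, and fix an integer $r\geq3R/\eps$. Apply Lemma \ref{periodic part} with $N=12r$ and $\gamma=1/r$. We obtain $g$, $\psi_P$ and $\phi_P$, which take care of the elements $(1-g)c$, $c\in\G$. It remains to approximate the elements $gc$.

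\smallskip
\emph{Towers.} Apply Lemma \ref{markers} to $Z=\supp g$ with $N=12r$ and a sufficiently small diameter. Replace each of the resulting sets $U$ by the three sets $T^{-8r}U$, $U$, $T^{8r}U$. This gives open sets $U_1,\dots,U_{3(d+1)}$ such that
\begin{itemize}
\item[a)] for each $i$, the levels $T^nU_i$, $|n|\leq6r$, are pairwise disjoint,
\item[b)] the sets $T^nU_i$, $|n|\leq4r$, $1\leq i\leq3(d+1)$, cover $\supp g$,
\item[c)] each $U_i$ is a finite disjoint union of non-empty open \emph{pieces} $O$, on each of which the functions $f\circ T^n$, $f\in\F$, $|n|\leq6r$, vary by at most $\eps$.
\end{itemize}

Choose $\kappa_i\in C_c(U_i)$ with values in $[0,1]$ so that b) remains true with $\kappa_i^{-1}(1)$ in place of $U_i$. Let $\Lambda(n):=\min\{1,\max\{0,5-|n|/r\}\}$, and put
$$
k_i:=\sum_n\Lambda(n)\,\kappa_i\circ T^{-n},\qquad m_i:=\max\{k_1,\dots,k_i\},\qquad g_i:=g\cdot(m_i-m_{i-1}),
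$$
where $m_0:=0$. By a) we have $0\leq k_i\leq1$ and $\|k_i\circ T-k_i\|\leq1/r$. By b) the function $m_{3(d+1)}$ equals $1$ on $\supp g$. Therefore
\begin{equation}\label{slow partition}
\sum_ig_i=g,\qquad0\leq g_i\leq k_i,\qquad\|g_i\circ T^n-g_i\|\leq\frac{3|n|}r\leq\eps\quad\textrm{for }|n|\leq R.
\end{equation}

\smallskip
\emph{Approximation over one tower.} Fix $i$. For each piece $O$ of $U_i$ choose $x_O\in O$ and apply Proposition \ref{orbit approximation} to this point. We denote the resulting objects by $S_{O,j}$, $t_{O,j}$, $F_{O,j}$, $\psi_{O,j}$, $\chi_{O,j}$. We keep only the finitely many $j$ for which $S_{O,j}$ meets $[-5r,5r]$. For these $j$ we have $S_{O,j}\subseteq[-6r,6r]$, because $R\leq r$. Choose $n_{O,j}\in S_{O,j}$ and put
$$
\theta_{O,j}:=1_O\cdot(g_i\circ T^{n_{O,j}}).
$$
On $U_i$ we have $g_i\circ T^{n_{O,j}}\leq\kappa_i$, and $O$ is clopen in $U_i$. So $\theta_{O,j}$ is continuous, with compact support in $O$. By a), the formula
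$$
\iota_{O,j}(e_{n,n'}):=u^n\theta_{O,j}u^{-n'},\qquad n,n'\in S_{O,j},
$$
defines a c.p.c.\ order zero map $\iota_{O,j}:\B(\ell^2(S_{O,j}))\to\CC$. Its range lies in the hereditary subalgebra generated by $C_0\big(\bigcup_{n\in S_{O,j}}T^nO\big)$.

Let $O$ run through the pieces of $U_i$, and let $j$ run through the indices of one parity. Then the open sets $\bigcup_{n\in S_{O,j}}T^nO$ are pairwise disjoint. Hence the corresponding maps $\iota_{O,j}$ add up to a single c.p.c.\ order zero map, and so do the maps $\iota_{O,j}\circ\chi_{O,j}$. Thus the tower contributes two colours.

Let $c=fu^l\in\G$. We have
$$
t_{O,j}\pi_{x_O}(c)=\sum_nt_{O,j}(n)f(T^nx_O)\,e_{n,n-l}\in\B(\ell^2(S_{O,j})),
$$
and $\iota_{O,j}(e_{n,n-l})=(\theta_{O,j}\circ T^{-n})u^l$. Therefore
$$
\sum_{O,j}\iota_{O,j}\big(t_{O,j}\pi_{x_O}(c)\big)=f_iu^l,
$$
where the function $f_i$ vanishes off the tower and
$$
f_i(T^ny)=f(T^nx_O)\sum_jt_{O,j}(n)\,g_i(T^{n_{O,j}}y),\qquad y\in O,\ |n|\leq6r.
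$$

We compare $f_i$ with $g_if$ in three steps. First, replacing each $g_i(T^{n_{O,j}}y)$ by $g_i(T^ny)$ costs at most $2\eps$, by \eqref{slow partition}. Next, if $g_i(T^ny)\neq0$, then $|n|<5r$, so no non-zero term $t_{O,j}(n)$ has been discarded. Hence replacing $\sum_jt_{O,j}(n)$ by $1$ costs at most $\eps$. Finally, replacing $f(T^nx_O)$ by $f(T^ny)$ costs at most $\eps$, by c). So $\|f_i-g_if\|\leq4\eps$. Using Proposition \ref{orbit approximation} iii) once for each parity, we conclude that
\begin{equation}\label{tower estimate}
\Big\|\sum_{O,j}\iota_{O,j}\big(\chi_{O,j}(\psi_{O,j}(c))\big)-g_ic\Big\|\leq14\eps,\qquad c\in\G.
\end{equation}

\smallskip
\emph{Conclusion.} Let $\psi$ be the direct sum of $\psi_P$ and of all the maps $\psi_{O,j}$, over all towers. Let $\phi$ be the sum of $\phi_P$ and of all the maps $\iota_{O,j}\circ\chi_{O,j}$. Then $\psi$ is c.p.c., and $\phi$ has order zero on each of
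$$
(d+2)+2\cdot3(d+1)=7(d+1)+1
$$
colours. Put $\eta:=(1+42(d+1))\eps$. By \eqref{tower estimate} and Lemma \ref{periodic part} we have $\|\phi(\psi(c))-c\|\leq\eta$ for $c\in\G$.

The maps $\psi_{O,j}$ are unital. So \eqref{tower estimate} with $c=1$ shows that the contribution of the towers to $\phi(1)$ is within $42(d+1)\eps$ of $g$. Together with $\phi_P(1)\leq1-g+\eps$, this gives $\phi(1)\leq1+\eta$. Hence $(1+\eta)^{-1}\phi$ is contractive, and its composition with $\psi$ approximates $\G$ to within $2\eta$.
\end{proof}

In the absence of periodic points and in dimension zero, the relay can be chosen continuously. This gives the exact value.

\begin{prop}\label{Cantor case}
Let $T$ be a homeomorphism without periodic points of a non-empty totally disconnected compact metric space $\Omega$. Then $\dr(C(\Omega)\rtimes\Z)=1$ if $T$ is returning, and $\dr(C(\Omega)\rtimes\Z)=\infty$ otherwise.
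\end{prop}

\begin{proof}
If $T$ is not returning, the proof of Lemma \ref{obstruction} gives a quotient with an infinite projection. Then the decomposition rank is infinite by (D1). In any case it is not zero, because $[u]\neq0$ in $K_1(\CC)$ by the Pimsner--Voiculescu sequence.

Suppose that $T$ is returning. We repeat the construction of Proposition \ref{orbit approximation} with a clopen partition $\{E_w\}$ and a particular choice of relays. Put $m':=(3K+1)m$, and let $M$ be the constant of Lemma \ref{finite relays} for $2m'$. Apply Lemma \ref{markers} with $Z=\Omega$, $d=0$ and $N=2M|\W|$. The sets $V_k$ in its proof have empty boundary, so the resulting set $U_0$ is clopen.

The visits to $U_0$ divide every orbit into windows of length between $N+1$ and $2N+1$. We use these windows in the proof of Proposition \ref{relays exist}. We let the letter $c_i$ and the splitting of $V_i$ depend only on the word carried by $V_i$. We let the finite relay from $c_i$ to $c_{i+1}$, with its blocks, depend only on the words carried by $V_i$ and $V_{i+1}$.

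A $2m'$-exchange from $w$ to $w'$ is an $m'$-exchange. It can also be split into an $m'$-exchange from $w$ to $w$, followed by one from $w$ to $w'$. So we may arrange that each finite relay consists of an even number of $m'$-exchanges. Colour these alternately, always starting with the same colour, and give $(S_j,t_j)$ the colour of $I_j$. Then the colours alternate along the whole orbit. Moreover, the coloured family $(S_j,t_j)$ depends on $x$ in a shift-equivariant and locally constant way.

Fix a colour. The points $x$ for which some $S_j$ of this colour begins at $0$ form a clopen set. Split it into finitely many clopen pieces $O$. We do this so that on each piece the pair in question is a fixed pair $(S_O,t_O)$, and the functions $f\circ T^n$, $f\in\F$, $n\in S_O$, vary by at most $\eps$. The sets $T^nO$, $n\in S_O$, are then pairwise disjoint, since intervals of the same colour along an orbit are disjoint. Hence the formulas $\iota_O(e_{n,n'}):=u^n1_Ou^{-n'}$ define homomorphisms with orthogonal ranges.

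Compose each $\iota_O$ with the maps $\chi_O$ and $\psi_O$ constructed at a point of $O$, and sum over all pieces of both colours. The computation leading to \eqref{tower estimate}, now with $g_i=1$, shows that this sum approximates $\G$ to within $14\eps$. The maps $\psi_O$ are unital, so rescaling as before gives $\dr\CC\leq1$.
\end{proof}

\subsection{Crossed products by endomorphisms}\label{main subsection}

We return to the setting of Section \ref{extension section}.

\begin{thm}\label{main theorem}
Let $X$ be a second countable locally compact Hausdorff space of finite dimension. Let $\alpha$ be an extendible endomorphism of $A=C_0(X)$, dual to $\varphi:\Delta\to X$, and let $J=C_0(X\setminus Y)$ be an ideal in $(\ker\alpha)^\bot$. The following conditions are equivalent:
\begin{itemize}
\item[i)] $C^*(A,\alpha,J)$ has finite decomposition rank,
\item[ii)] $C^*(A,\alpha,J)$ is strongly quasidiagonal,
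\item[iii)] every quotient of $C^*(A,\alpha,J)$ is quasidiagonal,
\item[iv)] for no quotient $Q$ of $C^*(A,\alpha,J)$ does $Q\otimes\K$ contain an infinite projection,
\item[v)] $(X,\varphi,Y)$ is returning,
\item[vi)] $\dr C^*(A,\alpha,J)\leq7(\dim X+1)$.
\end{itemize}
\end{thm}

\begin{proof}
The implication i)$\Rightarrow$ii) is part of (D1). The implications ii)$\Rightarrow$iii) and vi)$\Rightarrow$i) are immediate. We have iii)$\Rightarrow$iv) because quasidiagonality passes from $Q$ to $Q\otimes\K$ and excludes infinite projections.

iv)$\Rightarrow$v). By Proposition \ref{corner} and Brown's theorem \cite{Brown}, the algebras $C^*(A,\alpha,J)$ and $C_0(\Omega\setminus\{o\})\rtimes\Z$ are stably isomorphic. Hence so are their corresponding quotients. If v) fails, then Lemmas \ref{translation} and \ref{obstruction} show that iv) fails.

v)$\Rightarrow$vi). By Lemmas \ref{path space} and \ref{translation}, the shift $T$ is a returning homeomorphism of a compact metric space $\Omega$ with $\dim\Omega\leq\dim X$. By Proposition \ref{corner}, $C^*(A,\alpha,J)$ is a hereditary subalgebra of $C(\Omega)\rtimes\Z$. So it suffices to apply Theorem \ref{reversible theorem} and (D1).
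\end{proof}

\begin{rem}
By Proposition \ref{corner} and \cite{HW}, all the algebras in Theorem \ref{main theorem} have finite nuclear dimension, whether or not the listed conditions hold. So in this class strong quasidiagonality is exactly what separates the two invariants. The hypothesis $\dim X<\infty$ cannot be dropped, as the identity map on the Hilbert cube shows.
\end{rem}

\begin{cor}\label{recurrent}
Let $\varphi$ be a continuous surjection of a finite-dimensional compact metric space $X$, and suppose that every point of $X$ is recurrent. Then $\dr C^*(A,\alpha,A)\leq7(\dim X+1)$.
\end{cor}

\begin{proof}
Here $Y=\emptyset$, so a path $x\neq o$ is a two-sided orbit in $X$. Each $x_{-n}$ is a cluster point of its own forward orbit, and hence of $(x_k)_{k\geq0}$. The set of cluster points of the latter sequence is closed. So it contains every cluster point of $(x_{-n})_{n\geq0}$.
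\end{proof}

\begin{cor}
Suppose that $\dim X<\infty$ and that $\alpha^n(a)\to0$ for every $a\in A$. Then $\dr C^*(A,\alpha,J)\leq7(\dim X+1)$ for every ideal $J\subseteq(\ker\alpha)^\bot$.
\end{cor}

\begin{proof}
The assumption means that every compact subset of $X$ is disjoint from the range of $\varphi^n$ for all large $n$. Hence $x_n\to\infty$ as $n\to\pm\infty$, for every path $x$.
\end{proof}

\begin{ex}
In general the answer depends on $J$. Let $X$ be compact and finite-dimensional, and let $\varphi:X\to X$ be a minimal surjection. For $J=A$ the decomposition rank is finite by Corollary \ref{recurrent}. For any smaller $J$ there is a path that starts at a point of $Y$. Its past is constantly $\infty$, while its future stays in $X$. So the decomposition rank is infinite.
\end{ex}

\begin{ex}
The method of Anosov and Katok \cite{AK}, see also \cite{FK}, produces topologically transitive diffeomorphisms $T$ of the closed disc $\mathbb D$ that fix the centre and satisfy $T^{q_n}\to\mathrm{id}$ uniformly, for some $q_n\to\infty$. The closure of a dense orbit contains two disjoint minimal sets: the centre, and a subset of the boundary circle. Thus this orbit visits no sufficiently small set with bounded gaps. Nevertheless every point is recurrent, and Corollary \ref{recurrent} gives $\dr(C(\mathbb D)\rtimes\Z)\leq21$.
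\end{ex}

\end{document}
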